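\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Construction}{Construction}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title{A Short Proof for a Framework of Minimum Storage Regenerating Codes with the Optimal Access/Update Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tang and Parampalli constructed four families of minimum storage regenerating codes with two parity nodes and the optimal access/update property. For each family they characterized the admissible coefficients and found the smallest alphabet. In this paper, we give one short proof of all these results. Writing the coding matrices as Kronecker products, we use a single quadratic factorization in place of the case analysis of block matrices. The remaining work is three $2\times2$ determinants and two eigenvector equations. The proof gives necessity together with sufficiency, holds in every characteristic, and determines all the finite fields over which each code exists.
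\end{abstract}

\begin{IEEEkeywords}
Distributed storage, Kronecker product, MSR code, optimal access, optimal update.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{istributed} storage systems survive the loss of nodes by keeping their data in encoded form. Suppose that a file of $k\alpha$ symbols is spread over $n$ nodes of capacity $\alpha$, where $k$ \emph{systematic nodes} hold the file itself and the others are \emph{parity nodes}. A \emph{minimum storage regenerating} (MSR) code \cite{Dimakis} meets two demands:
\begin{itemize}
\item[(a)] \emph{MDS property}: the file is determined by every set of $k$ nodes.
\item[(b)] \emph{Optimal repair property}: a lost node can be rebuilt from $\alpha/(n-k)$ symbols sent by each of the other nodes, which is the least possible.
\end{itemize}
Following \cite{LTP}, we take $n=k+2$ and $\alpha=2^m$ with $m\ge1$, and we ask for (b) only at the systematic nodes.

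Several codes are known in this setting. The Zigzag code \cite{Zigzag} (see also \cite{CHJL}) has $m+1$ systematic nodes. Each has the \emph{optimal access property}, meaning that it is repaired from stored symbols sent as they are. Each also has the \emph{optimal update property}, meaning that a change to one of its symbols affects one symbol per parity node. The long MDS code \cite{Long} has $3m$ systematic nodes, but no node with both properties. Li, Tang and Parampalli \cite{LTP} gave a common framework for such codes and derived from it the codes $\C_1,\dots,\C_4$ of Table~\ref{tab:codes}. Their main result is that these four codes are MSR codes, with necessary and sufficient conditions on the coefficients and with the optimal alphabet sizes \cite[Theorems 1--16]{LTP}.

\begin{table}[htbp]
\centering
\caption{The four codes for $\alpha=2^m$. Of the $k$ systematic nodes, $k_A$ have optimal access, $k_U$ have optimal update, and $k_{A\&U}$ have both. The number of nonzero squares in $\F_q$ is denoted by $N_q$.}
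\label{tab:codes}
\begin{tabular}{|c|c|c|c|c|}
\hline & $\C_1$ & $\C_2$ & $\C_3$ & $\C_4$\\
\hline $k$ & $3m$ & $2m$ & $2m$ & $2m$\\
\hline $k_A$ & $m$ & $m$ & $m$ & $0$\\
\hline $k_U$ & $m$ & $m$ & $2m$ & $2m$\\
\hline $k_{A\&U}$ & $m$ & $m$ & $m$ & $0$\\
\hline Fields & $q$ odd, $q\ge 2m+1$ & $N_q\ge m$ & $q\ge 2m+1$ & $N_q\ge m$, $q\ge4$\\
\hline
\end{tabular}
\end{table}

The proof in \cite{LTP} intersects partitions of the standard basis and computes the rank of a block matrix for each pair of node types. The same method is used in the recent work \cite{LTS}, whose building blocks generalize those of $\C_3$. A more geometric method is due to Wang, Tamo and Bruck \cite{Long}, who prescribe the eigenspaces of the coding matrices and give different groups of nodes different eigenvalues. They also obtain an optimal update code with $k=2m$. That method starts from diagonalizable matrices, so it does not cover $\C_2$ and $\C_4$ over their smallest fields, or $\C_3$ in characteristic two. Raviv, Silberstein and Etzion \cite{RSE} use matchings and canonical forms of matrices to construct different codes, with optimal access and $k=2m$, for $q\ge m+1$.

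The contribution of this paper is a single short argument for all sixteen theorems. Each coding matrix applies a $2\times2$ matrix to one binary digit of the symbol index. Matrices on different digits commute, and one factorization, identity \eqref{eq:key} below, treats every such pair regardless of its types. Matrices on the same digit behave exactly as $2\times2$ matrices. We therefore need neither intersections of partitions nor eigenspace decompositions, and the four codes can be handled together.

The ingredients are known. The use of Kronecker products for repair, which is Lemma~\ref{lem}(i), comes from Cadambe \emph{et al.} \cite{CHJL,CHLM}; it also appears, without the MDS property, in \cite{AG}. Lemma~\ref{lem}(ii) is a form of Sylvester's theorem \cite{Sylvester}, and we prove it by the standard Cayley--Hamilton argument. Commutativity is used for the MDS property in \cite{CHJL,YB}, and reduction to conditions within groups of nodes is a theme of \cite{Long,LWHY}. The four codes and their concrete coefficients belong to \cite{LTP}. What we add is the exact reduction in Proposition~\ref{prop} and the derivation of the results of \cite{LTP} from it.

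Section II fixes the model and the two tools. Section III states the reduction and the theorems on the four codes, and Section IV concludes. All proofs are collected in the Appendix.

\section{Preliminaries}

Let $\F_q$ be the field of order $q$. It has $N_q=q-1$ nonzero squares if $q$ is even, and $N_q=(q-1)/2$ if $q$ is odd. Eigenvectors are row vectors, and eigenvalues are taken in an algebraic closure of $\F_q$.

The systematic nodes hold columns $f_1,\dots,f_k\in\F_q^\alpha$, and the parity nodes hold
\[
f_{k+1}=f_1+\dots+f_k,\qquad f_{k+2}=A_1f_1+\dots+A_kf_k,
\]
where the $A_i$ are $\alpha\times\alpha$ \emph{coding matrices}. To repair node $i\le k$, each node $j\ne i$ sends $S_if_j$, where the \emph{repair matrix} $S_i$ has size $\frac\alpha2\times\alpha$ and full rank. We use the usual requirements \cite{Long,LTP}:
\begin{itemize}
\item[R1.] Every $A_i$ is invertible, and so is every $A_i-A_j$ with $i\ne j$.
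\item[R2.] $\rank\binom{S_i}{S_iA_j}=\alpha/2$ whenever $i\ne j$.
\item[R3.] $\rank\binom{S_i}{S_iA_i}=\alpha$ for every $i$.
\item[R4.] The rows of $S_i$ are standard basis vectors.
\item[R5.] $A_i$ has exactly one nonzero entry per column.
\end{itemize}
R1 is the MDS property: it says that $A_if_i$ determines $f_i$, and that $f_i+f_j$ and $A_if_i+A_jf_j$ determine $f_i$ and $f_j$. R2 and R3 form the optimal repair property. By R2 each term $S_iA_jf_j$ with $j\neq i$ can be computed from $S_if_j$ and cancelled, and by R3 the remaining data $S_if_i$ and $S_iA_if_i$ determine $f_i$. R4 and R5 are optimal access and optimal update for node $i$.

\subsection{Matrices acting on one digit}

For a matrix $M$ with two columns and $1\le p\le m$, put
\[
M^{(p)}=I_2\otimes\dots\otimes I_2\otimes M\otimes I_2\otimes\dots\otimes I_2,
\]
where there are $m$ factors and $M$ is the $p$th. If the symbols of a node are indexed by $\{0,1\}^m$, then $M^{(p)}$ applies $M$ to each pair of symbols whose indices differ only in digit $p$. Up to the order of rows and columns, it is block diagonal with $2^{m-1}$ copies of $M$. The map $M\mapsto M^{(p)}$ is linear, and for a $2\times2$ matrix $B$ we have
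\begin{equation}\label{eq:same}
M^{(p)}B^{(p)}=(MB)^{(p)},\qquad \rank M^{(p)}=2^{m-1}\rank M .
\end{equation}
The next lemma contains all that we need about two different digits.

\begin{Lemma}\label{lem}
Let $B,C$ be $2\times 2$ matrices, let $s$ be a row of length two, and let $p\ne r$.
\begin{itemize}
\item[(i)] The rows of $s^{(p)}C^{(r)}$ lie in the row space of $s^{(p)}$.
\item[(ii)] $B^{(p)}-C^{(r)}$ is invertible if and only if $B$ and $C$ have no common eigenvalue.
\end{itemize}
\end{Lemma}

\subsection{Two types of $2\times2$ matrices}

For nonzero $x,y\in\F_q$ and any $z\in\F_q$, define the invertible matrices
\[
Z(x,y)=\begin{pmatrix}0&y\\x&0\end{pmatrix},\qquad
T(x,y,z)=\begin{pmatrix}x&0\\z&y\end{pmatrix}.
\]
The eigenvalues of $Z(x,y)$ are the square roots of $xy$, and those of $T(x,y,z)$ are $x$ and $y$. The two matrices send $(1,t)$ to $(tx,y)$ and $(x+tz,ty)$, respectively. Hence
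\begin{align}
(1,t)\text{ is an eigenvector of }Z(x,y)&\iff y=t^2x,\label{eq:Z}\\
(1,t)\text{ is an eigenvector of }T(x,y,z)&\iff t=0\ \text{ or }\ y=x+tz.\label{eq:T}
\end{align}
Their differences have the determinants
\begin{equation}\label{eq:det}
\begin{aligned}
\det\bigl(Z(x_1,y_1)-Z(x_2,y_2)\bigr)&=-(x_1-x_2)(y_1-y_2),\\
\det\bigl(Z(x_1,y_1)-T(x_2,y_2,z_2)\bigr)&=x_2y_2-y_1(x_1-z_2),\\
\det\bigl(T(x_1,y_1,z_1)-T(x_2,y_2,z_2)\bigr)&=(x_1-x_2)(y_1-y_2).
\end{aligned}
\end{equation}

\section{Generic construction from $2\times2$ matrices}

\textbf{Generic Construction:} Divide the systematic nodes into groups numbered $1,\dots,m$. For each node $i$ in group $p$, choose an invertible $2\times2$ matrix $B_i$ and a nonzero row $s_i\in\F_q^2$, and set
\[
A_i=B_i^{(p)},\qquad S_i=s_i^{(p)}.
\]

This is the generic construction of \cite{LTP} with scalar coefficients. There node $i$ lies in the group $p\equiv i\pmod m$, and the matrices $V_{i,0}$ and $V_{i,1}$ are $(1,0)^{(p)}$ and $(0,1)^{(p)}$. By \eqref{eq:same}, the defining relations $V_{i,0}A_i=aV_{i,0}+bV_{i,1}$ and $V_{i,1}A_i=cV_{i,0}+dV_{i,1}$ say that $A_i=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)^{(p)}$.

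\begin{Proposition}\label{prop}
Consider a code given by the Generic Construction.
\begin{itemize}
\item[(i)] It has the MDS property if and only if $\det(B_i-B_j)\ne0$ for distinct nodes $i,j$ in the same group, and $B_i,B_j$ have no common eigenvalue for $i,j$ in different groups.
\item[(ii)] It has the optimal repair property if and only if each $s_i$ is an eigenvector of $B_j$ for all other nodes $j$ of its group, but is not an eigenvector of $B_i$.
\end{itemize}
\end{Proposition}

\subsection{Relation to known constructions}

Under the condition in (ii), the rows $s_i$ of one group span distinct lines, and no $B_i$ is scalar. A nonscalar $2\times2$ matrix has at most two eigenlines. So a group has at most three nodes, which gives the bound $k\le3m$ of \cite{LTP}. (The generic construction there also admits diagonal matrices as coefficients, in order to include a modified Zigzag code. The bound follows in the same way, because within group $p$ the conditions R2 and R3 split over the pairs of indices that differ only in digit $p$.)

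The long MDS code uses the three rows $(1,0)$, $(0,1)$, $(1,1)$. The code $\C_1$ uses $(1,0)$, $(1,t)$, $(1,-t)$, which span the same configuration of lines in another basis. In that basis the first matrix can be antidiagonal, and this is why one node per group gains both properties.

\subsection{The codes $\C_1$, $\C_2$, $\C_3$ and $\C_4$}

\begin{Construction}[\cite{LTP}]\label{con}
Group $p$ consists of the nodes $p$, $p+m$ and, in $\C_1$ only, $p+2m$. Their matrices $B_i$ and rows $s_i$ are as follows. Every letter in an argument or a row denotes a nonzero element of $\F_q$ that may depend on $p$.
\[
\begin{array}{|c|c|c|c|}
\hline & \text{node }p & \text{node }p+m & \text{node }p+2m\\
\hline \C_1 & Z(x,y),\ (1,0) & T(x',y',z'),\ (1,t') & T(x'',y'',z''),\ (1,t'')\\
\hline \C_2 & Z(x,y),\ (1,0) & T(x',y',z'),\ (1,t') & \\
\hline \C_3 & Z(x,y),\ (1,0) & T(x',y',0),\ (1,t') & \\
\hline \C_4 & Z(x,y),\ (1,t) & Z(x',y'),\ (1,t') & \\
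\hline
\end{array}
\]
\end{Construction}

In \cite{LTP}, the entries $x,y,z$ of node $i$ are written $\lambda_{i,0},\lambda_{i,1},k_{i-m}$. A nonzero second entry of $s_i$ is written $t_{i-m}$ in $\C_1,\C_2,\C_3$ and $t_i$ in $\C_4$. With this notation, Theorem $\ell$ below covers Theorems $\ell$, $\ell+4$, $\ell+8$ and $\ell+12$ of \cite{LTP}, for $\ell=1,2,3,4$.

\begin{Theorem}\label{thm:mds}
A code in Construction~\ref{con} has the MDS property if and only if every two distinct systematic nodes satisfy the applicable condition in the following table.
\[
\begin{array}{|c|c|c|}
\hline \text{matrices of the two nodes} & \text{same group} & \text{different groups}\\
\hline Z(x_1,y_1),\ Z(x_2,y_2) & x_1\ne x_2,\ y_1\ne y_2 & x_1y_1\ne x_2y_2\\
\hline Z(x_1,y_1),\ T(x_2,y_2,z_2) & y_1(x_1-z_2)\ne x_2y_2 & x_1y_1\notin\{x_2^2,y_2^2\}\\
\hline T(x_1,y_1,z_1),\ T(x_2,y_2,z_2) & x_1\ne x_2,\ y_1\ne y_2 & \{x_1,y_1\}\cap\{x_2,y_2\}=\emptyset\\
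\hline
\end{array}
\]
\end{Theorem}

\begin{Theorem}\label{thm:repair}
A code in Construction~\ref{con} has the optimal repair property if and only if the following holds in every group:
\begin{itemize}
\item for $\C_1$: $y=(t')^2x$, $t''=-t'$, $y'=x'+t''z'$, $y''=x''+t'z''$, and $q$ is odd;
\item for $\C_2$: $y=(t')^2x$ and $y'\ne x'+t'z'$;
\item for $\C_3$: $y=(t')^2x$ and $y'\ne x'$;
\item for $\C_4$: $y=(t')^2x\ne t^2x$ and $y'=t^2x'\ne(t')^2x'$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:au}
In $\C_1$, $\C_2$ and $\C_3$, the nodes $1,\dots,m$ have both optimal access and optimal update. In $\C_3$ and $\C_4$, every systematic node has optimal update. The exact counts are those of Table~\ref{tab:codes}.
\end{Theorem}

It remains to decide over which fields these conditions can be met.

\begin{Theorem}\label{thm:field}
The coefficients of a code in Construction~\ref{con} can be chosen to give an MSR code over $\F_q$ if and only if $q$ satisfies the last row of Table~\ref{tab:codes}. In that case the following choice for group $p$ works, where $\gamma$ is a primitive element, $c=\gamma^p$ and $\omega=\gamma^{\lfloor q/2\rfloor}$.
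\[
\begin{array}{|c|c|c|c|}
\hline & \text{node }p & \text{node }p+m & \text{node }p+2m\\
\hline \C_1 & Z(c,c),\ (1,0) & T(c,-c,-2c),\ (1,-1) & T(-c,c,-2c),\ (1,1)\\
\hline \C_2 & Z(c,c),\ (1,0) & T(c,c,1),\ (1,1) & \\
\hline \C_3 & Z(c,c),\ (1,0) & T(c,\omega c,0),\ (1,1) & \\
\hline \C_4 & Z(c,\gamma^2c),\ (1,1) & Z(\gamma c,\gamma c),\ (1,\gamma) & \\
\hline
\end{array}
\]
Consequently, the optimal alphabet size is the least odd prime power $q\ge2m+1$ for $\C_1$, the least power of two $q\ge m+1$ for $\C_2$, the least prime power $q\ge2m+1$ for $\C_3$, and the least power of two $q\ge\max\{m+1,4\}$ for $\C_4$.
\end{Theorem}

\begin{Remark}
The condition $q\ge4$ for $\C_4$ is automatic when $m\ge2$. It is not stated in \cite[Theorem 16]{LTP}, but it is needed when $m=1$. For instance, over $\F_2$ the two coding matrices coincide.
\end{Remark}

\begin{Example}
For $\C_1$, the matrices of group $p$ are $\gamma^p$ times
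\[
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\-2&-1\end{pmatrix},\qquad
\begin{pmatrix}-1&0\\-2&1\end{pmatrix},
\]
with rows $(1,0)$, $(1,-1)$, $(1,1)$. Each displayed matrix preserves the other two rows up to sign and moves the line of its own row. Each difference of two of them has determinant $-4$, and each of them squares to $I_2$. For nodes $i,j$ in different groups $p,r$, identity \eqref{eq:key} is just a difference of squares,
\[
(A_i-A_j)(A_i+A_j)=(\gamma^{2p}-\gamma^{2r})I .
\]
This also gives the inverse needed to decode after both nodes fail.
\end{Example}

\section{Concluding remarks}

We have derived the MDS and repair criteria, the access and update properties, and the optimal alphabets of the four codes of \cite{LTP} from one reduction to $2\times2$ matrices. The reduction also explains the alphabet sizes. Different groups interact only through the requirement that their eigenvalues differ. The antidiagonal matrix in a group uses two eigenvalues $\pm\lambda\in\F_q$, and these coincide in characteristic two. This is why $q\ge m+1$ suffices there for $\C_2$ and $\C_4$, while the diagonal matrices of $\C_3$ always use two eigenvalues each. As in \cite{LTP}, optimality of the alphabet refers to the four constructions, and not to all codes with the same parameters.

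\section*{Appendix}

\textbf{Proof of Lemma~\ref{lem}}:
Kronecker products are multiplied factor by factor.

(i) Let $D$ be the Kronecker product defining $C^{(r)}$, with its $p$th factor $I_2$ replaced by the $1\times1$ identity. Then $s^{(p)}C^{(r)}=Ds^{(p)}$, since both sides have $s$ in place $p$, $C$ in place $r$, and $I_2$ elsewhere.

(ii) Invertibility is unaffected by extending the field, so we work over the algebraic closure. Put $P=B^{(p)}$ and $Q=C^{(r)}$, and let $\lambda,\mu$ be the eigenvalues of $C$, with multiplicity. We have $PQ=QP$, and $Q^2-(\lambda+\mu)Q=-\lambda\mu I$ by the Cayley--Hamilton theorem for $C$. Therefore
\begin{equation}\label{eq:key}
(P-Q)\bigl(P+Q-(\lambda+\mu)I\bigr)=(P-\lambda I)(P-\mu I).
\end{equation}
If neither $\lambda$ nor $\mu$ is an eigenvalue of $B$, the right side is invertible by \eqref{eq:same}, and hence so is $P-Q$. Conversely, let $u$ and $v$ be eigenvectors of $B$ and $C$ with the same eigenvalue. The Kronecker product with $u$ in place $p$, $v$ in place $r$, and $(1,0)$ elsewhere is a nonzero row annihilated by $P-Q$.
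\hfill$\blacksquare$

\medskip
\textbf{Proof of Proposition~\ref{prop}}:
Each $A_i$ is invertible by \eqref{eq:same}. For nodes $i,j$ in different groups, Lemma~\ref{lem} shows that R2 always holds and that R1 is the stated eigenvalue condition. For nodes $i,j$ in the same group, possibly equal, \eqref{eq:same} gives
\[
\rank(A_i-A_j)=\frac\alpha2\rank(B_i-B_j),\qquad
\rank\binom{S_i}{S_iA_j}=\frac\alpha2\rank\binom{s_i}{s_iB_j}.
\]
The last rank is $1$ if $s_i$ is an eigenvector of $B_j$, and $2$ otherwise.
\hfill$\blacksquare$

\medskip
\textbf{Proof of Theorem~\ref{thm:mds}}:
Apply Proposition~\ref{prop}(i). The middle column says that the determinants \eqref{eq:det} are nonzero. The right column says that the two matrices share no eigenvalue.
\hfill$\blacksquare$

\medskip
\textbf{Proof of Theorem~\ref{thm:repair}}:
Apply Proposition~\ref{prop}(ii) with \eqref{eq:Z} and \eqref{eq:T}. The row $(1,0)$ is an eigenvector of every $T$ and of no $Z$, so it imposes no condition. For $\C_2$, $\C_3$ and $\C_4$, the other rows give exactly the listed conditions. For $\C_1$, they give
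\[
y=(t')^2x=(t'')^2x,\qquad y'=x'+t''z'\ne x'+t'z',\qquad y''=x''+t'z''\ne x''+t''z''.
\]
As $z',z''\ne0$, both inequalities mean $t'\ne t''$. Two nonzero elements are distinct and have the same square precisely when each is the negative of the other and $q$ is odd.
\hfill$\blacksquare$

\medskip
\textbf{Proof of Theorem~\ref{thm:au}}:
By the block diagonal form of $M^{(p)}$, it suffices to test R4 on $s_i$ and R5 on $B_i$. In Construction~\ref{con}, R4 holds exactly when $s_i=(1,0)$, and R5 holds exactly when $B_i$ has the form $Z(x,y)$ or $T(x,y,0)$.
\hfill$\blacksquare$

\medskip
\textbf{Proof of Theorem~\ref{thm:field}}:
\emph{Necessity.} In all four codes, Theorem~\ref{thm:repair} shows that the first matrix $Z(x,y)$ of each group has $xy=(t'x)^2$. By Theorem~\ref{thm:mds} these $m$ nonzero squares are distinct, so $N_q\ge m$. The same two theorems give the further conditions. For $\C_1$, $q$ is odd, whence $q\ge2m+1$. For $\C_3$, the $2m$ nonzero entries $x',y'$ of all the groups are distinct, whence $q\ge2m+1$. For $\C_4$, $t^2$ and $(t')^2$ are distinct nonzero squares, whence $q\ge4$.

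\emph{Sufficiency.} The hypotheses give $2\ne0$ for $\C_1$, $\omega\ne1$ for $\C_3$, and $\gamma^2\ne1$ for $\C_4$. The conditions of Theorem~\ref{thm:repair} then hold by substitution. By \eqref{eq:det}, the difference of two matrices in one group has determinant
\[
-4c^2,\qquad c,\qquad (\omega-1)c^2,\qquad \gamma(\gamma-1)^2c^2
\]
in $\C_1,\C_2,\C_3,\C_4$, respectively. All of these are nonzero. By Proposition~\ref{prop}(i), it remains to separate the eigenvalues of different groups.

Every eigenvalue in group $p$ has square $\gamma^{2p}$ in $\C_1$ and $\C_2$, and square $\gamma^{2p+2}$ in $\C_4$. These squares differ for different $p$, because $\gamma^2$ has order $N_q\ge m$. In $\C_3$ we have $-1=\omega$ for odd $q$ and $-1=1$ for even $q$. So the eigenvalues in group $p$ are $\gamma^p$ and $\gamma^{h+p}$, where $h=\lfloor q/2\rfloor$. Since $q\ge2m+1$, the exponents $1,\dots,m,h+1,\dots,h+m$ are distinct integers between $1$ and $q-1$, as required.

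\emph{Optimal sizes.} These follow from the conditions on $q$. For $\C_2$ and $\C_4$, note that an odd $q$ with $N_q\ge m$ is at least $2m+1$, whereas some power of two lies between $m+1$ and $2m$. In the remaining case of $\C_4$ with $m=1$, the least admissible value is $q=4$.
\hfill$\blacksquare$

\begin{thebibliography}{12}

\bibitem{AG}
O. Alrabiah and V. Guruswami, ``An exponential lower bound on the sub-packetization of MSR codes,'' in \emph{Proc. ACM STOC}, 2019; arXiv:1901.05112.

\bibitem{CHJL}
V. R. Cadambe, C. Huang, S. A. Jafar, and J. Li, ``Optimal repair of MDS codes in distributed storage via subspace interference alignment,'' arXiv:1106.1250, 2011.

\bibitem{CHLM}
V. R. Cadambe, C. Huang, J. Li, and S. Mehrotra, ``Polynomial length MDS codes with optimal repair in distributed storage,'' in \emph{Proc. Asilomar Conf. Signals, Systems and Computers}, 2011.

\bibitem{Dimakis}
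A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.

\bibitem{LWHY}
G. Li, N. Wang, S. Hu, and M. Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467, 2023.

\bibitem{LTP}
J. Li, X. Tang, and U. Parampalli, ``A framework of constructions of minimal storage regenerating codes with the optimal access/update property,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 4, 2015; arXiv:1311.4947.

\bibitem{LTS}
J. Li, X. Tang, and L. Song, ``New minimum storage regenerating codes with small sub-packetization levels for all admissible repair degrees,'' arXiv:2610.15329, 2026.

\bibitem{RSE}
N. Raviv, N. Silberstein, and T. Etzion, ``Constructions of high-rate minimum storage regenerating codes over small fields,'' arXiv:1505.00919, 2015.

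\bibitem{Sylvester}
J. J. Sylvester, ``Sur l'\'equation en matrices $px=xq$,'' \emph{C. R. Acad. Sci. Paris}, vol. 99, 1884.

\bibitem{Zigzag}
I. Tamo, Z. Wang, and J. Bruck, ``Zigzag codes: MDS array codes with optimal rebuilding,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 3, 2013; arXiv:1112.0371.

\bibitem{Long}
Z. Wang, I. Tamo, and J. Bruck, ``Explicit MDS codes for optimal repair bandwidth,'' arXiv:1411.6328, 2014. Earlier version: ``Long MDS codes for optimal repair bandwidth,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{YB}
M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' arXiv:1604.00454, 2016.

\end{thebibliography}
\end{document}
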